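# Banach lattices in commutative and noncommutative rearrangement-invariant spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $Y$ be an r.i. space on $[0,\infty)$ with nontrivial concavity which is 2-convex or has lower Boyd index greater than 2. Assume that $Y$ has no sublattice isomorphic to $\ell_2$, or is of Orlicz–Lorentz type. Let $X$ be a separable Banach lattice without uniformly complemented sublattices $\ell_2^n$, or an r.i. space on $[0,1]$ other than $L_2$. We show that if $X$ embeds into $Y$, or merely into a noncommutative space $Y(\mathcal M)$, then $X$ is lattice-isomorphic to a sublattice of $Y$. This extends a theorem of Hernández and Kalton.

We also answer negatively their question about spaces on $[0,1]$. For the Orlicz function $t^p\exp((\log t)^\alpha)$, with $p>2$ and $0<\alpha<1$, their theorem holds on $[0,1]$ if and only if $\alpha\le 1/2$.

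## 1. Introduction

Johnson, Maurey, Schechtman and Tzafriri [14] proved that a Banach lattice which embeds into $L_p$, $p>2$, and is strictly 2-convex (that is, $r$-convex for some $r>2$) is lattice-isomorphic to a sublattice of $L_p$. Related theorems on rearrangement-invariant (r.i.) subspaces were obtained in [14] for Orlicz spaces and by Carothers [3] for Lorentz spaces.

These results were unified by Hernández and Kalton [12, Theorem 7.2]. Their theorem, the most general of this kind known to us, concerns an r.i. space $Y$ on $[0,\infty)$ with nontrivial concavity. It assumes that $Y$ is strictly 2-convex, or else is of Orlicz–Lorentz type and either 2-convex or with lower Boyd index $p_Y>2$. The conclusion is that every strictly 2-convex nonatomic lattice $X$ which embeds into $Y$ is lattice-isomorphic to a sublattice of $Y$. For $Y$ on $[0,1]$ they obtained this only for a band of $X$, and they asked whether the atomic version of their theorem holds there [12, Theorems 7.1 and 7.3].

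In Theorem 5.2 and Corollary 5.3 we reach the same conclusion with three of the hypotheses weakened.

* The lattice $X$ need have no convexity. It suffices that it does not contain the spaces $\ell_2^n$ as uniformly *complemented* sublattices. This condition appears in [12, Section 8], but only for complemented embeddings.
* Strict 2-convexity of $Y$ is replaced by a monotonicity property, which holds if $Y$ is 2-convex or $p_Y>2$, together with the absence of an *infinite* disjoint sequence spanning $\ell_2$. Spaces of Orlicz–Lorentz type remain covered.
* It suffices that $X$ embeds into $Y(\mathcal M)$ for some semifinite von Neumann algebra $\mathcal M$.

Theorem 5.4 is the corresponding result when $X\ne L_2$ is an r.i. space on $[0,1]$. Embeddings of function spaces into ideals of operators on Hilbert space have been studied in [1], [13] and [10].

One would like to dispense with the condition on $\ell_2$, and to have the same conclusion on $[0,1]$. Both are impossible. Section 7 gives a 2-convex space with $p_Y>2$ for which the conclusion fails. On $[0,1]$, the lattices in question are exactly those lattice-isomorphic to sublattices of a canonical extension of $Y$ to the half-line. Theorem 6.1 determines, for a family of $p$-convex Orlicz spaces, when this extension can be replaced by $Y$. In particular it answers the question of [12]. We do not obtain a necessary and sufficient condition on a general $Y$.

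From [12] we take the use of cone-embeddings, of random splittings given by products of signs, of limits in law, and of functions living at widely separated levels. The proof differs at two main points. We show that a cone-embedding with small diagonal produces complemented copies of $\ell_2^n$. We then pass to the limit in the diagonals and not in the cone-embeddings themselves. This involves only singular numbers, so no random measure representation is needed.

## 2. Definitions and notation

Banach lattices are real, and [15] is our general reference. The letters $c,C$ denote positive constants depending only on the spaces, exponents and embedding under discussion. We write $\approx$ for a two-sided estimate with such constants.

Following Casazza and Kalton [4], we call $X$ *lattice anti-Euclidean* if there is no $M$ such that, for every $k$, one can find disjoint positive $y_1,\dots,y_k\in X$ and an operator $P:X\to\ell_2^k$ with
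$$\Big\|\sum b_jy_j\Big\|_X\le M\|b\|_2,\qquad \|P\|\le M,\qquad Py_j=e_j. \tag{2.1}$$
All strictly 2-convex and all strictly 2-concave lattices have this property. It passes to projection bands.

We write $g\prec f$ if $\int_0^tg^*\le\int_0^tf^*$ for all $t$. An r.i. space $Y$ is *2-monotone* if $f\in Y$ and $g^2\prec f^2$ imply $g\in Y$ and $\|g\|_Y\le C\|f\|_Y$. This is property (d) of [12, Section 2] for the 2-concavification of $Y$. It holds if $Y$ is 2-convex or $p_Y>2$.

Let $E_Y$ be the closed span in $Y$ of the functions $\chi_{[2^k,2^{k+1})}$, where $k<0$ if $Y$ is a space on $[0,1]$. As in [12], $Y$ is of *Orlicz–Lorentz type* if $E_Y$, with this basis, is a modular sequence space up to equivalence of norms. This class includes the reflexive Orlicz spaces and the spaces $L_{p,q}$, $1<p<\infty$, $1\le q<\infty$. For $0\ne f\in Y$, let $Y_f$ be the r.i. space on $[0,1]$ normed by $\|x\otimes f\|_Y$.

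If $Y$ is a space on $[0,\infty)$, put $\hat Y=Y$. If $Y$ is a space on $[0,1]$, let $\hat Y$ be the r.i. space on $[0,\infty)$ with norm
$$\max(\|f^*\chi_{[0,1]}\|_Y,\|f\|_2).$$

*In Sections 2–5, $Y$ is 2-monotone and has nontrivial concavity.* Then $\hat Y$ is isomorphic to a subspace of $Y$ ([14]; [15, Theorem 2.f.1]). It is 2-monotone, and $q$-concave for some $2\le q<\infty$, which we fix. Its norm, written $\|\cdot\|$, is order continuous and has the Fatou property. The function $\varphi(t)=\|\chi_{[0,t]}\|$ is at least $\min(1,t)$ and tends to infinity. For positive integers $k$,
$$\|f(\cdot/k)\|\le k\|f\|,\qquad \|f(k\,\cdot)\|\le Ck^{-1/q}\|f\|.$$
The version of $\hat Y$ on any $\sigma$-finite Polish measure space is lattice-isometric to a sublattice of $\hat Y$.

Let $\mathcal M$ be a von Neumann algebra with a normal semifinite faithful trace $\tau$. If $Y$ is a space on $[0,1]$ we require $\tau(1)=1$. For a $\tau$-measurable operator $a$, let $\mu(a)$ be its singular value function and put $\|a\|=\|\mu(a)\|$. The operators with $\|a\|<\infty$ form $Y(\mathcal M)$, which we regard as a real Banach space. Taking $\mathcal M=L_\infty$ gives the setting of [12].

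Matrices over $\mathcal M$ carry the trace $\tau\otimes\mathrm{Tr}$. The symbol $\bigoplus$ denotes a diagonal matrix or a disjoint sum of functions. We use the standard facts of [9], notably $\mu(a^*a)=\mu(aa^*)$ and
$$\mu_{s+t}(a+b)\le\mu_s(a)+\mu_t(b),\qquad \mu_{s+t}(ab)\le\mu_s(a)\mu_t(b),\qquad a+b\prec\mu(a)+\mu(b).$$

Put $N(a)=\||a|^{1/2}\|$. Then $a\prec b$ implies $N(a)\le CN(b)$, and $N(a+b)\le2N(a)+2N(b)$. On positive operators $N$ is subadditive, by the triangle inequality for columns. The Birman–Koplienko–Solomyak inequality, in the form proved in [8], gives
$$\|a^{1/2}-b^{1/2}\|\le N(a-b)\qquad(a,b\ge0). \tag{2.2}$$

Khintchine and Rosenthal inequalities in noncommutative symmetric spaces are treated in [6]. We prove the versions we need, using the truncation method of [6] and [7]. Random operators will take finitely many values, and $(\epsilon_i)$ denotes independent random signs.

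**Lemma 2.1.** *Let $l>0$, $r>q$ and $\theta=l/r$. Let $y$ be a random operator and $s$ a positive operator such that $\mathbb E\tau(|eye|^l)\le\tau(es^l)$ for every spectral projection $e=\chi_{[0,a]}(s)$. Then*
$$\mathbb E\||y|^\theta\|\le C\|(\mathbb E\mu(y)^l)^{1/r}\|\le C\|s^\theta\|.$$

*Proof.* The first inequality follows from $r$-concavity. For the second, let $h=\mu(s)$, fix $t>0$, and take $a=h(t)$. Then $\tau(1-e)\le t$, so
$$\mu_{3t}(y)^l\le\mu_t(eye)^l\le t^{-1}\tau(|eye|^l).$$
Since $\mu(es)\le\min(h,h(t))$, it follows that
$$\mathbb E\mu_{3t}(y)^l\le h(t)^l+\frac1t\int_t^\infty h^l\le2\sum_{k\ge0}2^kh(2^kt)^l.$$
Taking $r$-th roots and norms gives the bound $C\sum_k2^{k/r-k/q}\|h^\theta\|$. ∎

**Proposition 2.2.** *Let $y_i\in Y(\mathcal M)$ be self-adjoint, and let $f_i\ge0$ with $N(f_i)<\infty$. The following hold for finite sums.*

(a) $\mathbb E\|\sum\epsilon_iy_i\|\approx N(\sum y_i^2)$.

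(b) $\bigoplus f_i\prec\sum f_i$, *and so* $N(\bigoplus f_i)\le CN(\sum f_i)$.

(c) $\mathbb EN(\sum\epsilon_if_i)\le CN(\sum f_i)^{1/2}N(\bigoplus f_i)^{1/2}$.

(d) *If the $f_i$ are independent random operators, then* $\mathbb EN(\sum f_i)\le C\,\mathbb EN(\bigoplus f_i)+CN(\sum\mathbb Ef_i)$.

*Proof.* Fix an integer $l>q$.

(a) Put $y=\sum\epsilon_iy_i$ and $s=(\sum y_i^2)^{1/2}$. For a spectral projection $e$ of $s$, the Khintchine inequality in $L_l(\mathcal M)$ [16] gives
$$\mathbb E\tau(|eye|^l)\le C\tau\Big(\Big(\sum(ey_ie)^2\Big)^{l/2}\Big)\le C\tau(es^l).$$
Lemma 2.1 with $r=l$ gives the upper estimate, and also $\|(\mathbb E\mu(y)^l)^{1/l}\|\le C\|s\|$. For the lower estimate, note that $s^2=\mathbb Ey^2\prec\mathbb E\mu(y)^2$. Define $\alpha$ by $1/2=\alpha+(1-\alpha)/l$. Hölder's inequality gives
$$\|s\|\le C\|(\mathbb E\mu(y)^2)^{1/2}\|\le C\|\mathbb E\mu(y)\|^\alpha\|s\|^{1-\alpha}.$$
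Hence $\|s\|\le C\,\mathbb E\|y\|$.

(b) Let $R$ be the row $(f_i^{1/2})$. Then $RR^*=\sum f_i$. The matrix $\bigoplus f_i$ is the diagonal of $R^*R$, hence an average of unitary conjugates of $R^*R$.

(c) The first argument in (a), with $r=2l$, bounds the left side by $C\|(\sum f_i^2)^{1/4}\|$. Since $\sum f_i^2=R(\bigoplus f_i)R^*$, we have $\mu_{3t}(\sum f_i^2)\le\mu_t(\sum f_i)\mu_t(\bigoplus f_i)$. Now apply Hölder's inequality.

(d) Let $S=\sum f_i$, let $S'$ be an independent copy of $S$, and put $A=S^{(l-1)/2}$. As in (c), every operator $z$ satisfies
$$\||AzA|^{1/(2l)}\|\le3N(S)^{1-1/l}N(z)^{1/l}.$$
Lemma 2.1, with exponents $1$ and $2l$ in place of $l$ and $r$, gives
$$\mathbb E'\|(AS'A)^{1/(2l)}\|\le C\|(A(\mathbb ES)A)^{1/(2l)}\|.$$
Applying these estimates to $S^l=A(S-S')A+AS'A$, we get
$$N(S)\le CN(S)^{1-1/l}\big(\mathbb E'N(S-S')+N(\mathbb ES)\big)^{1/l}.$$
Thus $\mathbb EN(S)\le C\,\mathbb EN(S-S')+CN(\mathbb ES)$. By symmetrization and (c),
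$$\mathbb EN(S-S')\le C(\mathbb EN(S))^{1/2}\Big(\mathbb EN\Big(\bigoplus f_i\Big)\Big)^{1/2},$$
and (d) follows. ∎

## 3. Cone-embeddings

In this section $X$ is a separable order continuous Banach lattice which is either atomic or nonatomic. In the first case we regard $X$ as a sequence space and let $\mathcal A_n$ consist of the first $n$ singletons. In the second we regard $X$ as a Köthe space containing $L_\infty$ on the Cantor group $\Delta$, and let $\mathcal A_n$ be the $n$-th dyadic partition. Let $CS_n$ be the span of $\{\chi_E:E\in\mathcal A_n\}$. Then $CS=\bigcup CS_n$ is dense in $X$.

A positive linear map $L$ from $CS_n$ to the $\tau$-measurable operators is a *$K$-cone-embedding* if
$$K^{-1}\|x\|_X\le N(L(x^2))\le K\|x\|_X\qquad(x\in CS_n).$$
For $m\le n$ and $x\in CS_m$ we define the diagonal
$$D_m(L,x)=\bigoplus_{E\in\mathcal A_m}L(x^2\chi_E).$$
The next result takes the place of [12, Lemma 4.1].

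**Proposition 3.1.** *Let $X$ be lattice anti-Euclidean and $K\ge1$. There is $\delta>0$ with the following property. For every $m$ there is $n\ge m$ such that every $K$-cone-embedding $L$ on $CS_n$ satisfies*
$$N(D_m(L,x))\ge\delta\|x\|_X\qquad(x\in CS_m).$$

*Proof.* Choose $k=2^l$ for which (2.1) is impossible with $M=2K^2$. Let $L$ be a $K$-cone-embedding on $CS_n$, and suppose that $0\le x\in CS_m$ has norm one and $N(D_m(L,x))<\delta$. Put $f_E=L(x^2\chi_E)$ and $g=\sum f_E$.

Give the sets $E\in\mathcal A_m$ independent uniformly distributed labels $\sigma(E)\in\{-1,1\}^l$. For $j\in\{-1,1\}^l$ set
$$y_j=\sqrt k\sum_{\sigma(E)=j}x\chi_E,\qquad g_j=L(y_j^2)=\sum_E\prod_{i=1}^l(1+j_i\sigma_i(E))f_E.$$
Each $g_j-g$ is a sum of $k-1$ terms distributed like $\sum\epsilon_Ef_E$. By Proposition 2.2(c),
$$\mathbb E\sum_jN(g_j-g)\le C_k(K\delta)^{1/2}.$$
Fix $\delta$ so that the right side equals $1/(2K)$. By (2.2), some choice of labels gives
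$$\sum_j\|g_j^{1/2}-g^{1/2}\|\le\frac1{2K}. \tag{3.1}$$

For $a\in CS_n$, let $Ja$ be the column with entries $a(G)(L\chi_G)^{1/2}$, $G\in\mathcal A_n$. Then $|Ja|^2=L(a^2)$. Take polar decompositions $Jy_j=w_jg_j^{1/2}$. The partial isometries $w_j$ occupy disjoint sets of rows. Hence $w_i^*w_j=0$ for $i\ne j$, and $\|\sum b_jw_j\|_\infty\le\|b\|_2$. With (3.1) this gives
$$\Big\|\sum b_jy_j\Big\|_X\le K\Big\|\sum b_jw_jg_j^{1/2}\Big\|\le2K^2\|b\|_2.$$

Take a norm-one real functional $\psi$ with $\psi(g^{1/2})=\|g^{1/2}\|\ge1/K$. By (3.1), $\psi(g_j^{1/2})\ge1/(2K)$. Therefore
$$Pa=\Big(\frac{\psi(w_j^*Ja)}{\psi(g_j^{1/2})}\Big)_j$$
defines an operator $CS_n\to\ell_2^k$ with $\|P\|\le2K^2$ and $Py_j=e_j$.

If the assertion failed for some $m$, we would obtain such $y_j$ and $P$ for every $n\ge m$. The $y_j$ stay in a bounded subset of the finite-dimensional space $CS_m$. Along a subsequence they converge, and the operators converge pointwise on $CS$. The limits satisfy (2.1) with $M=2K^2$, a contradiction. ∎

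## 4. The main construction

Let $X$ be a Banach lattice and $T:X\to Y(\mathcal M)$ an isomorphic embedding. Replacing $Tx$ by the $2\times2$ matrix with off-diagonal entries $Tx$ and $(Tx)^*$, we may assume that every $Tx$ is self-adjoint. A finite trace remains finite, and its normalization plays no further role.

For disjoint $x_i$, Proposition 2.2(a) and (b) give
$$\Big\|\sum x_i\Big\|_X\ge c\Big\|\bigoplus Tx_i\Big\|\ge c\Big(\sum\|x_i\|_X^q\Big)^{1/q}.$$
So $X$ has nontrivial concavity and is order continuous. By Proposition 2.2(a) and the Maurey–Khintchine inequality [15, Theorem 1.d.6], we have $N(\sum(Tx_i)^2)\approx\|(\sum x_i^2)^{1/2}\|_X$ for all $x_i\in X$.

Now let $X$ be as in Section 3. Define a linear map $Q_n$ on $CS_n$ by $Q_n\chi_G=(T\chi_G)^2$ for $G\in\mathcal A_n$. There is then a constant $K$ such that
$$K^{-1}\Big\|\Big(\sum x_i^2\Big)^{1/2}\Big\|_X\le N\Big(\sum Q_{n_i}(x_i^2)\Big)\le K\Big\|\Big(\sum x_i^2\Big)^{1/2}\Big\|_X\qquad(x_i\in CS_{n_i}). \tag{4.1}$$

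*For the rest of this section $X$ is nonatomic.* We have $\mu_t(Q_n\chi_E)^{1/2}\le C/\varphi(t)$. By Helly's theorem we may restrict $n$ to a subsequence along which $\mu(Q_n\chi_E)^{1/2}$ converges a.e. to a decreasing function $u_E$, for every dyadic set $E$. Since $\varphi(t)\to\infty$, the convergence also holds in measure on $(0,\infty)$. Consequently, for $x\in CS_m$,
$$\mu(D_m(Q_n,x))^{1/2}\longrightarrow\Big(\bigoplus_{E\in\mathcal A_m}x(E)u_E\Big)^*\quad\text{a.e.} \tag{4.2}$$

For $R>1$ put
$$\rho_m(x)=\Big\|\bigoplus_{E\in\mathcal A_m}x(E)u_E\Big\|,\qquad \rho_{m,R}(x)=\Big\|\bigoplus_{E\in\mathcal A_m}x(E)u_E\chi_{\{1/R\le u_E\le R\}}\Big\|.$$
Put $H_m(x)=\|\bigoplus x(E)u_E\|_2$ if $\hat Y\subset L_2$, and $H_m=0$ otherwise. The Fatou property, Proposition 2.2(b) and (4.1) give
$$H_m(x)\le C\rho_m(x)\le C\|x\|_X. \tag{4.3}$$

**Lemma 4.1.** *There are numbers $\varepsilon_R$, tending to zero as $R\to\infty$, such that for all $m$ and $x\in CS_m$,*
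$$\rho_m(x)\le\rho_{m,R}(x)+CH_m(x)+\varepsilon_R\|x\|_\infty.$$

*Proof.* Let $u=u_\Delta$ and $v_m=(\bigoplus_{E\in\mathcal A_m}u_E)^*$. We first show that $v_m^2\prec u^2$.

Fix $\varepsilon>0$, and put $z_n=Q_n\chi_\Delta$ and $e_n=\chi_{[0,\mu_\varepsilon(z_n)]}(z_n)$. Since $\tau(1-e_n)\le\varepsilon$,
$$\mu_{s+2^{m+1}\varepsilon}\Big(\bigoplus Q_n\chi_E\Big)\le\mu_s\Big(\bigoplus e_n(Q_n\chi_E)e_n\Big).$$
The last direct sum is submajorized by $e_nz_n$. The functions $\mu(e_nz_n)\le\mu(z_n)$ are uniformly bounded, so in the limit
$$\int_0^tv_m(s+2^{m+1}\varepsilon)^2\,ds\le\int_0^tu^2.$$
Letting $\varepsilon\to0$ proves the claim.

For large $R$, the set $\{v_m>R\}$ has measure at most $C/R$. Thus $\|v_m\chi_{\{v_m>R\}}\|\le C\|u\chi_{[0,C/R]}\|$, which tends to zero. It remains to estimate the part of $\bigoplus x(E)u_E$ where $u_E<1/R$.

Suppose that $\hat Y\subset L_2$. Every function $y$ satisfies $y^2\prec\max(\|y\|_2,\|y\|_\infty)^2\chi_{[0,1]}$. So the part in question has norm at most $C(H_m(x)+\|x\|_\infty/R)$.

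Suppose that $\hat Y\not\subset L_2$. By 2-monotonicity, $\varphi(t)^2t^{-1}\int_0^t(y^*)^2\le C\|y\|^2$ for every $y\in\hat Y$. Hence $\varphi(t)/\sqrt t\to0$ as $t\to\infty$. Given $s>0$, put $A=\int_0^su^2<\infty$. The claim gives
$$\min(v_m^2,R^{-2})\prec R^{-2}\chi_{[0,AR^2]}+(u^2\chi_{[s,\infty)})^*.$$
Therefore
$$\|\min(v_m,1/R)\|\le C\big(\varphi(AR^2)/R+\|u\chi_{[s,\infty)}\|\big).$$
This is small, uniformly in $m$, if first $s$ and then $R$ is large. ∎

We now construct a lattice homomorphism. Choose points $s_E\in E$, and let $\lambda_E$ be the distribution of $u_E$ on $(0,\infty)$. Define measures on $\Delta\times(0,\infty)$ by
$$\nu_m=\sum_{E\in\mathcal A_m}\delta_{s_E}\otimes\lambda_E.$$
For $x\in CS_m$, the function $tx(s)$ under $\nu_m$ is equimeasurable with $\bigoplus x(E)u_E$. By (4.3), the numbers $\nu_m(\Delta\times[a,\infty))$ are bounded for each $a>0$.

Restrict $m$ to a subsequence along which $\nu_m$ converges vaguely to a measure $\nu$, and $H_m$ converges on $CS$ to a seminorm $H$. Restrict $R$ to values with $\nu(\Delta\times\{1/R,R\})=0$. For $x\in CS$ define a function on $(\Delta\times(0,\infty),\nu)$ by
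$$Vx(s,t)=tx(s).$$

The restrictions of $\nu_m$ to $\Delta\times[1/R,R]$ converge weakly. The corresponding decreasing rearrangements of $tx(s)$ therefore converge a.e., and they are dominated by a bounded function of bounded support. So their norms converge, and the Fatou property gives $\|Vx\|=\lim_R\lim_m\rho_{m,R}(x)$.

By (4.3), $V$ extends to a bounded lattice homomorphism $X\to\hat Y(\nu)$. Also $H$ extends to a continuous Hilbertian lattice seminorm on $X$ for which disjoint vectors are orthogonal. Lemma 4.1 gives
$$\limsup_m\rho_m(x)\le\|Vx\|+CH(x)\qquad(x\in CS). \tag{4.4}$$

The next lemma places in $E_Y$ whatever is lost in the limit (4.2). It is a splitting argument of Kadec–Pełczyński type; compare [12, Lemmas 6.2 and 6.3].

**Lemma 4.2.** *Let $(x_j)_{j\in J}$ be a finite family in $CS_m$, and let $\eta>0$ and $n_0\ge m$. There are integers $n_0<n_1<\cdots$ and vectors $0\le d_{j,i}\in E_Y$, with $d_{j,i}$ and $d_{j',i'}$ disjoint whenever $i\ne i'$, for which the following holds. Let $(a_i)$ be finitely supported, let $i\mapsto j(i)$ be any map into $J$, and put*
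$$d=\sum a_id_{j(i),i},\qquad z=\sum a_i^2D_m(Q_{n_i},x_{j(i)}).$$
*Then*
$$\|d\|\le N(z)\le C\Big\|\Big(\sum a_i^2x_{j(i)}^2\Big)^{1/2}\Big\|_X, \tag{4.5}$$
$$N(z)\le3\|d\|+C\sum_{j\in J}(\rho_m(x_j)+\eta)\Big(\sum_{j(i)=j}a_i^2\Big)^{1/2}. \tag{4.6}$$

*Proof.* The second inequality in (4.5) follows from Proposition 2.2(b) and (4.1).

Put $z_{j,n}=D_m(Q_n,x_j)$. Let $w_j$ be the limit in (4.2), so that $\|w_j\|=\rho_m(x_j)$. After tensoring the algebra with $L_\infty[0,1]$, each $z_{j,n}$ is affiliated with a nonatomic commutative algebra. On its support it is then a measure-preserving copy of $\mu(z_{j,n})$, by Ryff's theorem [2, Chapter 2, Section 7]. So the decomposition
$$\mu(z_{j,n})=\min(\mu(z_{j,n}),w_j^2)+(\mu(z_{j,n})-w_j^2)_+$$
gives positive operators with $z_{j,n}=z'_{j,n}+z''_{j,n}$. Here $\mu(z'_{j,n})\le w_j^2$. By convergence in measure, the functions $h_{j,n}=\mu(z''_{j,n})^{1/2}$ tend to zero at every $t>0$.

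Choose alternately integers $n_i$ and powers of two $1=s_1<s_2<\cdots$ so that the sets $I_i=[1/s_{i+1},1/s_i)\cup[s_i,s_{i+1})$ satisfy
$$\|h_{j,n_i}(2^{-i}\,\cdot)\,\chi_{(0,\infty)\setminus I_i}\|\le2^{-i}\eta\qquad(j\in J).$$
The choice of $n_i$ controls the interval $[1/s_i,s_i)$. The choice of $s_{i+1}$ controls the rest, by order continuity. The sets $I_i$ partition $(0,\infty)$.

Let $d_{j,i}$ equal $h_{j,n_i}(2^{k+1})$ on each interval $[2^k,2^{k+1})\subset I_i$, and zero elsewhere. Then $h_{j,n_i}(2t)\le d_{j,i}(t)\le h_{j,n_i}(t)$ on $I_i$. If $Y$ is a space on $[0,1]$, the trace is finite, so $d_{j,i}$ is supported in $[0,1]$ for large $i$. In that case we discard the earlier indices.

Put $z''=\sum a_i^2z''_{j(i),n_i}$. For $t\in I_l$ we have
$$|d(t)|\le\mu_t(z'')^{1/2},\qquad \mu_{3t}(z'')^{1/2}\le|d(t)|+\sum_{i\ne l}|a_i|h_{j(i),n_i}(2^{-i}t).$$
The second inequality uses $2t+\sum_i2^{-i}t\le3t$. Thus
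$$\|d\|\le N(z'')\le3\|d\|+3\eta\max|a_i|.$$
Finally $z''\le z$, and for each $j$,
$$\sum_{j(i)=j}a_i^2z'_{j,n_i}\prec\Big(\sum_{j(i)=j}a_i^2\Big)w_j^2.$$
Subadditivity of $N$ on positive operators completes the proof. ∎

## 5. The main results

**Lemma 5.1.** *Let $X$ be a nonatomic, lattice anti-Euclidean Banach lattice with nontrivial concavity. Let $\rho$ be a continuous lattice seminorm on $X$ which is not equivalent to the norm, and let $\mathcal U$ be a free ultrafilter on $\mathbb N$. Then*
$$Z_\rho=\{(x_n)\in X_{\mathcal U}:\lim_{\mathcal U}\rho(x_n)=0\}$$
*is nonzero, nonatomic and lattice anti-Euclidean.*

*Proof.* The ultrapower has nontrivial concavity, so it is order continuous. Hence the nonzero closed ideal $Z_\rho$ is a projection band. Each positive element of $X$ splits into two disjoint parts of equal norm. The same then holds in $X_{\mathcal U}$, so there are no atoms.

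It remains to see that $X_{\mathcal U}$ is lattice anti-Euclidean. Suppose that (2.1) holds in $X_{\mathcal U}$. By local duality [11, Theorem 7.3], a finite-dimensional subspace of $(X_{\mathcal U})^*$ can be mapped almost isometrically into $(X^*)_{\mathcal U}$ without changing its action on finitely many given vectors. We may therefore take $P=(P_n)$ with $\|P_n\|\le2M$. Lift the $y_j$ to disjoint positive vectors $y_{j,n}$. For suitable $n$, the matrix with columns $P_ny_{j,n}$ is as close as we wish to the identity. Composing $P_n$ with its inverse gives (2.1) in $X$ with constant $3M$. ∎

For a $k$-dimensional lattice $U$, let $U(\ell_2)$ denote the $U$-sum of $k$ copies of $\ell_2$.

**Theorem 5.2.** *Let $Y$ be a 2-monotone r.i. space on $[0,1]$ or $[0,\infty)$ with nontrivial concavity. Let $X$ be a separable, lattice anti-Euclidean Banach lattice isomorphic to a subspace of $Y(\mathcal M)$. Then at least one of the following holds.*

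1. *$X$ is lattice-isomorphic to a sublattice of $\hat Y$.*
2. *There is a nonzero, nonatomic, lattice anti-Euclidean band $Z$ in an ultrapower of $X$ such that the spaces $U(\ell_2)$, for all finite-dimensional sublattices $U\subset Z$, are uniformly lattice-isomorphic to sublattices of $E_Y$.*

*If $X$ is atomic, then (1) holds.*

*Proof.* By Section 4, $X$ is order continuous, so it is the sum of an atomic band and a nonatomic band. Since $\hat Y\oplus\hat Y$ is lattice-isomorphic to $\hat Y$, we may treat these separately.

If $X$ is atomic, $D_m(Q_n,x)$ does not depend on $n$. Propositions 3.1 and 2.2(b) show that $x\mapsto\bigoplus_ix(i)\mu(Te_i)$ is a lattice embedding.

Let $X$ be nonatomic, and put $\rho(x)=\|Vx\|+H(x)$. Suppose first that $\rho$ is equivalent to the norm. If $V$ were not an embedding, Lemma 5.1 would apply to the seminorm $\|Vx\|$. On the resulting band the norm is equivalent to $\lim_{\mathcal U}H(x_n)$, a Hilbert norm for which disjoint vectors are orthogonal. An infinite-dimensional lattice with such a norm is not lattice anti-Euclidean. So $V$ is an embedding, and (1) holds.

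Suppose now that $\rho$ is not equivalent to the norm, and put $Z=Z_\rho$. Take $\delta$ from Proposition 3.1, for the constant $K$ of (4.1). Let $U\subset Z$ be a $k$-dimensional sublattice, and let $\eta>0$.

Lift the atoms of $U$ to the dense sublattice $CS$. This gives disjoint positive unit vectors $x_1,\dots,x_k\in CS$ spanning a 2-isomorphic lattice copy of $U$, with $\rho(x_j)$ as small as we wish. By (4.4) we can arrange that $x_j\in CS_m$ and $\rho_m(x_j)<\eta$ for some $m$ and all $j$. Let $n_0$ correspond to $m$ in Proposition 3.1. Apply Lemma 4.2, and fix a map $j(i)$ which takes each value infinitely often.

For finitely supported $(a_i)$, put
$$\alpha_j=\Big(\sum_{j(i)=j}a_i^2\Big)^{1/2},\qquad x=\sum\alpha_jx_j.$$
Choose finitely many functions $0\le\theta_i\in CS_m$ with $\sum\theta_i=1$ and $\theta_ix^2=a_i^2x_{j(i)}^2$. By (4.1), the formula $Ly=\sum Q_{n_i}(\theta_iy)$ defines a $K$-cone-embedding on $CS_{n_0}$. Its diagonal $D_m(L,x)$ is the operator $z$ of Lemma 4.2. Since $\alpha_j\le\|x\|_X$, we obtain
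$$\delta\|x\|_X\le3\|d\|+2Ck\eta\|x\|_X,\qquad \|d\|\le C\|x\|_X.$$
Take $\eta=\delta/(4Ck)$. Then the disjoint sequence $(d_{j(i),i})$ spans a copy of $U(\ell_2)$, with a constant independent of $U$. ∎

**Corollary 5.3.** *Let $Y$ be as in Theorem 5.2. Assume that either*

(a) *$E_Y$ has no sublattice lattice-isomorphic to $\ell_2$, or*

(b) *$Y$ is of Orlicz–Lorentz type.*

*For a separable, lattice anti-Euclidean Banach lattice $X$, the following are equivalent:*

1. *$X$ is isomorphic to a subspace of $Y$;*
2. *$X$ is isomorphic to a subspace of some $Y(\mathcal M)$;*
3. *$X$ is lattice-isomorphic to a sublattice of $\hat Y$.*

*Proof.* We need only exclude the second alternative of Theorem 5.2. In case (a), take $U$ one-dimensional.

In case (b), let $\Phi$ be the modular on $E_Y$ and $\|\cdot\|_\Phi$ its Luxemburg norm. Recall that $\Phi(y)\le1$ exactly when $\|y\|_\Phi\le1$, and that in this case $\Phi(y)\le\|y\|_\Phi$. Let $(d_{j,i})$ be an $r\times r$ array whose entries in different columns are disjoint. Since $\Phi$ is additive on disjoint vectors,
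$$\operatorname{Ave}_\pi\Phi\Big(t\sum_id_{\pi(i),i}\Big)=\operatorname{Ave}_j\Phi\Big(t\sum_id_{j,i}\Big)\qquad(t>0), \tag{5.1}$$
where $\pi$ runs over all permutations.

Suppose that $Z$ exists. Let $\xi_1,\dots,\xi_k\in Z$ be disjoint positive unit vectors with span $U$, and let $r=r_1+\dots+r_k$ with positive integers $r_j$. Form an array of $r^2$ distinct basis vectors from the copy of $U(\ell_2)$, taking $r_j$ rows from the $j$-th copy of $\ell_2$. Every row sum has norm $\approx\sqrt r$. Every sum along a permutation has norm $\approx\|\sum\sqrt{r_j}\xi_j\|$. By (5.1), these two quantities are comparable.

Hence all normalized disjoint sequences in $Z$ are uniformly equivalent to the basis of $\ell_2$. So $Z$ is lattice-isomorphic to an infinite-dimensional $L_2$-space [15, 1.b.12–1.b.13], a contradiction. ∎

For r.i. spaces $X$, the anti-Euclidean hypothesis is unnecessary. The use of random rearrangements below goes back to [14]; see also [12, Proposition 5.2].

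**Theorem 5.4.** *Let $Y$ be as in Corollary 5.3. Let $X$ be an r.i. space on $[0,1]$ isomorphic to a subspace of $Y(\mathcal M)$. Then, up to equivalence of norms, either $X=L_2$ or $X=Y_f$ for some $f\in Y$.*

*Proof.* Since $X$ has nontrivial concavity, it is separable. Model it on $\Delta$, perform the construction of Section 4, and put $f=(V\chi_\Delta)^*$. We shall prove
$$\|x\|_X\approx\|x\otimes f\|+\|x\|_2\qquad(x\in CS) \tag{5.2}$$
when $f\ne0$, and the upper estimate for $\|x\|_X$ in all cases.

Fix $0\le x\in CS$. Let $x_\omega\in CS_m$ be the random function whose values on the sets of $\mathcal A_m$ are independent copies of $x$. We realize it on a finite set $\Omega$ with uniform probability. By the law of large numbers and order continuity, $\|x_\omega\|_X\to\|x\|_X$ boundedly in probability as $m\to\infty$.

Since $\|u_E\|\le C\|\chi_E\|_X$, the numbers $\nu_m(E\times[1/R,R])$, $E\in\mathcal A_m$, tend uniformly to zero. Their sum stays bounded. So for continuous $h$, the sum of independent terms
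$$\int_{\Delta\times[1/R,R]}h(tx_\omega(s))\,d\nu_m$$
has variance tending to zero. Its mean tends to $\int_{\Delta\times[1/R,R]}\int_\Delta h(tx(s'))\,ds'\,d\nu(s,t)$. Thus the distributions converge weakly in probability. As in the construction of $V$, it follows that
$$\mathbb E\rho_{m,R}(x_\omega)\to\|x\otimes f\chi_{\{1/R\le f\le R\}}\|.$$
Also $\mathbb EH_m(x_\omega)^2=\|x\|_2^2H_m(\chi_\Delta)^2$. From (4.3) and Lemma 4.1 we obtain
$$\|x\otimes f\|\le C\|x\|_X,\qquad \limsup_m\mathbb E\rho_m(x_\omega)\le\|x\otimes f\|+C\|x\|_2. \tag{5.3}$$

Suppose that $\|x\|_X=1$ and $\|x\otimes f\|+\|x\|_2<\eta$. We derive a contradiction for small $\eta$. Fix $m$ with
$$\mathbb E\|x_\omega\|_X\ge\tfrac12,\qquad \mathbb E\|x_\omega\|_X^2\le2,\qquad \mathbb E\rho_m(x_\omega)\le C\eta,$$
and apply Lemma 4.2 to $(x_\omega)_{\omega\in\Omega}$. If $\|a\|_2=1$, then $L=\sum a_i^2Q_{n_i}$ is a $K$-cone-embedding on $CS_m$. The operators $L(x_\omega^2\chi_E)$ are independent, and their expectations sum to $\|x\|_2^2L\chi_\Delta$. Proposition 2.2(d) and (4.6) give
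$$\frac1{2K}\le\mathbb EN(L(x_\omega^2))\le C\,\mathbb E\Big\|\sum_ia_id_{\omega,i}\Big\|+C\eta.$$
For small $\eta$, this and (4.5) show that, for all $a$,
$$\mathbb E\Big\|\sum_ia_id_{\omega,i}\Big\|\ge c\|a\|_2,\qquad \mathbb E\Big\|\sum_ia_id_{\omega,i}\Big\|^2\le C\|a\|_2^2. \tag{5.4}$$

In case (a), none of the operators $a\mapsto\sum a_id_{\omega,i}$ on $\ell_2$ is bounded below on the span of a block basis. They are therefore strictly singular, and so is their finite direct sum. This contradicts (5.4).

In case (b), put $r=|\Omega|$. By (5.4) and the Paley–Zygmund inequality, there are constants $c_0>0$ and $0<\theta<1$ such that
$$\Big\|\sum_{i\le r}d_{\omega,i}\Big\|_\Phi>c_0\sqrt r$$
with probability at least $\theta$. Apply (5.1) with $t=1/(c_0\sqrt r)$. For some enumeration $\omega(1),\dots,\omega(r)$ of $\Omega$ we get, using (4.5),
$$\theta c_0\sqrt r\le\Big\|\sum_{i\le r}d_{\omega(i),i}\Big\|_\Phi\le C\Big\|\Big(\sum_\omega x_\omega^2\Big)^{1/2}\Big\|_X=C\sqrt r\,\|x\|_2.$$
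This too is impossible for small $\eta$. Hence $\|x\|_X\le C(\|x\otimes f\|+\|x\|_2)$ on $CS$.

If $f\ne0$, then $\|x\|_2\le C\|x\|\le C\|x\otimes f\|$. With (5.3), this proves (5.2) and gives $X=\hat Y_f$ by density. If $Y$ is a space on $[0,1]$, then $f^2\chi_{(1,\infty)}\prec C\chi_{[0,1]}$, whence $\|x\otimes f\chi_{(1,\infty)}\|\le C\|x\|$. So in that case we may replace $f$ by $f\chi_{[0,1]}\in Y$.

If $f=0$, we have $\|x\|_X\le C\|x\|_2$, and it remains to prove the reverse inequality. Let $0\le x\in CS_m$, and let $x_1,\dots,x_r$, with $r=2^m$, be its translates by the group $\{-1,1\}^m$. Then $\operatorname{Ave}_jx_j^2=\|x\|_2^2\chi_\Delta$. Put $z_j=Q_m(x_j^2)$. If $Y$ is 2-convex, then (4.1) gives at once
$$\|x\|_2^2\le CN(\operatorname{Ave}_jz_j)^2\le C\operatorname{Ave}_jN(z_j)^2\le C\|x\|_X^2.$$
In general we interpolate, as follows.

Write $h_j=\mu(z_j)^{1/2}$ and normalize $\|x\|_2=1$. By 2-monotonicity, $\|(\sum h_j^2)^{1/2}\|\ge c\sqrt r$. This alone does not give the estimate, so we use instead that the inequality $\|\cdot\|_X\le C\|\cdot\|_2$ holds on all of $CS$. Let $L=Q_m$, $g=L\chi_\Delta$, and let $J\chi_\Delta=wg^{1/2}$ and $\psi$ be as in the proof of Proposition 3.1. For every $a\in CS_m$ we then have $N(L(a^2))\le C\|a\|_2$.

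The family $\{L(a^2):\|a\|_2\le1\}$ is convex. By 2-monotonicity, its members satisfy
$$\frac{\varphi(t)^2}{t}\int_0^t\mu_s(L(a^2))\,ds\le C\|a\|_X^2\qquad(t>0). \tag{5.5}$$
The left side is a norm in $L(a^2)$. Averaging (5.5) over the translates of $x$ gives
$$\|x\|_2^2\,\varphi(t)^2\mu_t(Q_n\chi_\Delta)\le C\|x\|_X^2\qquad(t>0,\ n\ge m), \tag{5.6}$$
since the same argument applies to every $Q_n$ with $n\ge m$. This proves $X=L_2$ unless $\sup_t\varphi(t)^2\mu_t(Q_n\chi_\Delta)\to0$.

The following argument covers that case as well. By Proposition 2.2(d) and its proof, only upper estimates pass through expectations, so we use concentration. Since $L_2\subset X$, for $E\in\mathcal A_m$ we have $N(Q_m\chi_E)\le C2^{-m/2}$. Put $\beta_m=N(D_m(Q_m,\chi_\Delta))$.

*If $\liminf\beta_m=0$*, let $x_\omega^{(1)},\dots,x_\omega^{(k)}\in CS_m$ be independent copies of $x_\omega$. Enumerate the $k_0$ equally likely values of $x$, and instead couple $k=k_0$ copies by cyclic shifts of this enumeration, so that $\operatorname{Ave}_j(x_\omega^{(j)})^2=\|x\|_2^2\chi_\Delta$. For an independent copy $x'_\omega$, symmetrization and Proposition 2.2(c) give
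$$\mathbb EN\big(Q_m((x_\omega^{(j)})^2-(x'_\omega)^2)\big)\le C\|x\|_\infty\beta_m^{1/2}.$$
Averaging over the fixed number of indices $j$, we find that $\mathbb EN(\|x\|_2^2Q_m\chi_\Delta-Q_m((x'_\omega)^2))\to0$ along a subsequence. By (4.1), $\|x\|_2\le C\|x\|_X$.

*If $\liminf\beta_m>0$*, we replace $Q_m$ by another cone-embedding with small diagonal. The preceding argument applies to any sequence of $K$-cone-embeddings $L_m$ on $CS_m$ with $\liminf N(D_m(L_m,\chi_\Delta))=0$. So suppose that $N(D_m(L,\chi_\Delta))\ge\beta>0$ for all large $m$ and all $K$-cone-embeddings $L$ on $CS_m$. By (5.6) we may also suppose that $u_\Delta=0$, so that $\rho_m=0$. Lemma 4.2, applied to $\chi_\Delta$ alone, then gives a disjoint sequence in $E_Y$ equivalent to the basis of $\ell_2$. This is impossible in case (a).

In case (b) we argue directly from $u_\Delta=0$. The proof of Lemma 4.2 applies unchanged to the operators $z_{j,n}=Q_n(x_j^2)$, where $x_1,\dots,x_r$ are the translates of $x$, and now $w_j=0$. It gives an $r\times r$ array $(d_{j,i})$ in $E_Y$ such that, for every map $j(\cdot)$,
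$$\Big\|\sum_id_{j(i),i}\Big\|\approx\Big\|\Big(\sum_ix_{j(i)}^2\Big)^{1/2}\Big\|_X.$$
Its row sums have norm $\approx\sqrt r\|x\|_X$, and its sums along permutations have norm $\approx\sqrt r\|x\|_2$. By (5.1), $\|x\|_X\approx\|x\|_2$. Thus $X=L_2$ whenever $f=0$. ∎

*Remarks.* A strictly 2-convex space $Y$ is 2-monotone and satisfies (a). So the results of this section contain Theorems 7.1 and 7.2 and Corollaries 7.4 and 7.5 of [12].

If $\mathcal M=B(\ell_2)$ with its usual trace, then $u_E$ is constant on $(0,1)$. Hence $\|u_E\|_\infty\le C\|\chi_E\|_X$, which forces $\nu=0$. For $Y$ as in Corollary 5.3, the only r.i. space on $[0,1]$ which embeds into the associated operator ideal is therefore $L_2$. This applies to the Lorentz ideals $\mathcal C_{p,q}$ with $2<p<\infty$ and $1\le q<\infty$. For Lorentz function spaces $X$ it is proved, for all indices, in [13] and [10]; see also [1].

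## 6. Orlicz spaces on $[0,1]$

Fix $p>2$. Let $g$ be a nondecreasing concave $C^1$ function on $[0,\infty)$ with $g(0)=0$ and $g'(s)\to0$. Put
$$G(t)=\exp g(\log^+t),\qquad F(t)=t^pG(t),\qquad q=p+g'(0),\qquad \gamma=\tfrac12-\tfrac1p.$$
The function $G$ is slowly varying, $F(t)/t^p$ is nondecreasing, and $F(t)/t^q$ is nonincreasing. So the Luxemburg functional $\|\cdot\|_F$ is equivalent to a $p$-convex, $q$-concave r.i. norm, and it is subadditive on disjoint functions. For $Y=L_F[0,1]$ we have $\hat Y=(L_F\cap L_2)[0,\infty)$.

**Theorem 6.1.** *For $Y=L_F[0,1]$, the following are equivalent.*

1. *The function $gg'$ is bounded.*
2. *Every lattice anti-Euclidean Banach lattice isomorphic to a subspace of $Y$ is lattice-isomorphic to a sublattice of $Y$.*
3. *Every $p$-convex unconditional basic sequence in $Y$ is equivalent to a disjoint sequence in $Y$.*
4. *Every $p$-convex nonatomic Banach lattice isomorphic to a subspace of $Y$ is lattice-isomorphic to a sublattice of $Y$.*

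*Proof.* Clearly (2) implies (3) and (4).

*Assume (1)*, and let $X$ be as in (2). Corollary 5.3, applied to $L_F[0,\infty)$, shows that $X$ is $p$-convex. Applied to $Y$, it gives a lattice embedding $V:X\to L_F\cap L_2$. Hence
$$\Big\|\Big(\sum|Vx_i|^p\Big)^{1/p}\Big\|_2\le C\Big(\sum\|x_i\|_X^p\Big)^{1/p}.$$
By Maurey's factorization theorem [17], this inequality yields a strictly positive $\psi\in L_{1/\gamma}[0,\infty)$ with $\|Vx/\psi\|_p\le C\|x\|_X$. Hölder's inequality gives
$$\|Vx\|_2\le A^\gamma\|Vx\|_F+C\|\psi\chi_{(A,\infty)}\|_{1/\gamma}\|x\|_X.$$
Taking $A$ large, we see that $\|x\|_X\approx\|Vx\|_F$.

Put $\beta=p^2\gamma$. We claim that
$$G(uw)\le C(G(u)+w^\beta)\qquad(u\ge0,\ w\ge1). \tag{6.1}$$
We may write $u=e^s$ and $w=e^t$ with $s,t\ge0$. If $\beta t\le2g(s)$, then (1) gives $g(s+t)\le g(s)+tg'(s)\le g(s)+C$. Otherwise $g(s+t)\le g(s)+g(t)\le\beta t+C$. This proves (6.1).

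Let $h=\min(1,\psi^{1/\gamma})$, an integrable function, and put $Wx=h^{-1/p}Vx$. By (6.1),
$$\int F(|Vx|)\le\int F(|Wx|)\,h\le C\int F(|Vx|)+C\int|Vx|^p\max(1,\psi^{-p}).$$
Thus $W$ is a lattice embedding into $L_F(h\,dt)$. The measure $h\,dt$ is finite and nonatomic, so this space is lattice-isomorphic to $Y$. This proves (2).

*Assume that $gg'$ is unbounded.* We disprove (3) and (4), using finite-dimensional lattices in the spirit of Rosenthal's spaces $X_p$ [18].

Put $\kappa=1/(pq)$ and $s'=s+\kappa g(s)$. By concavity,
$$g(s')-g(s)\ge\kappa g(s)g'(s')\ge\frac{\kappa\,g(s')g'(s')}{1+\kappa g'(0)}.$$
As $s$ ranges over $[0,\infty)$, so does $s'$. Hence, with $S=e^s$ and $S'=e^{s'}$, the number
$$\Lambda=(G(S')/G(S))^{1/p}$$
can be made arbitrarily large. Assume $\Lambda\ge2$, and put $R=F(S')/F(S)$. Then
$$\Lambda^p\le R=(\Lambda S'/S)^p\le(S'/S)^q=G(S)^{1/p}. \tag{6.2}$$

For a large integer $k$, define $T,T_1,m,\eta$ by
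$$F(T)=kF(S),\qquad F(T_1)=\tfrac k4F(S'),\qquad m=\lceil kF(S')\rceil,\qquad \eta=(G(S)/G(T))^{1/p}.$$
Then $2k\le m\le2RF(T)$ and $\eta k^{1/p}=T/S$. Since $G$ is slowly varying, $T_1/T\to(R/4)^{1/p}>R^{1/p}/2$ as $k\to\infty$. We fix $k\ge4$ so large that
$$T_1/S'\ge\Lambda T/(2S). \tag{6.3}$$

Take $2m$ disjoint sets $A_n,B_n\subset[0,\infty)$ with $|A_n|=1/F(T)$ and $|B_n|=1/F(T_2)$, and put $b_n=T_2\chi_{B_n}$. If $T_2$ is large enough, then
$$\tfrac12\|a\|_p\le\Big\|\sum a_nb_n\Big\|_F\le2\|a\|_p,\qquad \Big\|\sum a_nb_n\Big\|_2\le\|a\|_p/\Lambda.$$
Define
$$v_n=T\chi_{A_n}+\eta b_n\qquad(1\le n\le m).$$
By (6.2),
$$\Big\|\sum a_nT\chi_{A_n}\Big\|_2\le TF(T)^{-1/2}m^\gamma\|a\|_p\le\eta G(S)^{-1/p}(2R)^\gamma\|a\|_p\le\frac{2\eta}\Lambda\|a\|_p.$$
Since $\|\sum a_nv_n\|_F\ge\eta\|a\|_p/2$, it follows that
$$\|v\|_2\le6\Lambda^{-1}\|v\|_F\qquad(v\in\operatorname{span}(v_n)). \tag{6.4}$$
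Moreover $\|v_n\|_F\ge1$, and for every set $I$ of $k$ indices,
$$\Big\|\sum_{n\in I}v_n\Big\|_F\le T/S+2\eta k^{1/p}=3T/S. \tag{6.5}$$

Now let $y_1,\dots,y_m\in L_F[0,1]$ be disjoint, with $\|y_n\|_F\ge1$. At least half of them have supports of measure at most $2/m$. Let $I$ consist of $k$ such indices. Since $F(T_1)\le m/4$,
$$\int_{\{|y_n|\ge T_1\}}F(|y_n|)\ge\tfrac12\qquad(n\in I).$$
Put $t=S'/T_1\le1$. For $u\ge T_1$, concavity of $g$ gives $F(tu)/F(u)\ge F(S')/F(T_1)=4/k$. Therefore $\int F(t|\sum_{n\in I}y_n|)\ge2$, and so
$$\Big\|\sum_{n\in I}y_n\Big\|_F\ge T_1/S'.$$
By (6.3) and (6.5), the constant of equivalence between $(v_n)$ and any disjoint sequence in $L_F[0,1]$ is at least $\Lambda/6$.

Carry out this construction on disjoint sets for a sequence $\Lambda_j\ge6\cdot2^j$. Let $(v_n)$ now list all the resulting functions, and let $X$ be their closed span in $L_F[0,\infty)$. Then $X$ is $p$-convex, and (6.4) gives $\|v\|_2\le\|v\|_F$ on $X$. So $X$ is a sublattice of $\hat Y$, and hence is isomorphic to a subspace of $Y$. Its basis is not equivalent to any disjoint sequence in $Y$. Thus (3) fails.

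Finally, let $X'$ be the closure in $L_F([0,1]\times[0,\infty))$ of the finite sums $y=\sum x_n\otimes v_n$ with $x_n$ simple. This is a nonatomic $p$-convex lattice containing $X$ as a sublattice. For $\bar y=\sum\|x_n\|_2v_n$ we have $\bar y^2\prec y^2$, so
$$\|y\|_2=\|\bar y\|_2\le\|\bar y\|_F\le C\|y\|_F.$$
Hence $X'$ also embeds into $Y$, and (4) fails. ∎

*Remark.* Let $g(s)=(1+s)^\alpha-1$ with $0<\alpha<1$. Then $F$ is equivalent at infinity to $t^p\exp((\log t)^\alpha)$, and (1) holds exactly when $\alpha\le1/2$. Taking $\alpha>1/2$ answers the question after [12, Theorem 7.1] in the negative. It also shows that the band in [12, Theorem 7.3] cannot in general be taken to be all of $X$.

## 7. Remarks on the hypotheses

The embeddings of $L_2$ into $L_4$ and of $L_{3/2}$ into $L_1$ show that neither the condition on $X$ nor 2-monotonicity can be omitted from Corollary 5.3. Concavity is needed as well. The closure of the integrable simple functions in $L_4+L_\infty$ is 4-convex and contains $c_0$. It therefore contains an isomorphic copy of $(\sum\ell_3^n)_{c_0}$, which is 3-convex but not 4-convex.

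Our last example shows that the second alternative in Theorem 5.2 cannot be deleted. It uses the interpolation construction of [5], which was applied to r.i. spaces in [14].

**Example 7.1.** *For each $p>2$ there is a 2-convex, $p$-concave r.i. space $Y$ on $[0,\infty)$, with $p_Y>2$, which contains $L_p$ isomorphically but not as a sublattice.*

*Proof.* Choose $2<a<r<b<p$, and put $t_n=2^{-n^2}$. Let $(h_n)$ be the normalized Haar basis of $L_p$. Up to a normalizing factor, define
$$|f|_n=t_n^{1/r}\|f(t_n\,\cdot)\|_{L_a+L_b},\qquad \|f\|_Y=\Big\|\Big(\sum_n|f|_n^2h_n^2\Big)^{1/2}\Big\|_p.$$
This is a 2-convex, $p$-concave r.i. norm. It inherits the dilation estimates of $L_a+L_b$. Thus $p_Y\ge a$, and $\|f(\cdot/s)\|_Y\le Cs^{1/b}\|f\|_Y$ for $s\le1$.

Let $f_n=t_n^{-1/r}\chi_{[t_n,2t_n)}$. The fundamental function of $L_a+L_b$ is equivalent to $\min(t^{1/a},t^{1/b})$. So $|f_n|_n\approx1$ and $\sum_{l\ne n}|f_l|_n<\infty$, the sum being over both indices. It follows that $(f_n)$ is equivalent to $(h_n)$.

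If $L_p$ were lattice-isomorphic to a sublattice of $Y$, then $L_p=Y_f$ for some $f\in Y$, by [12, Proposition 3.3]. This would give $s^{1/p}\le Cs^{1/b}$ for all $s\le1$, which is false. ∎
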